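\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{A short proof that multibranching diamonds embed into all
non-superreflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ostrovskii and
Randrianantoanina (2017) that diamond graphs of any finite branching
embed into every non-superreflexive Banach space with distortion at
most $8+\ep$. Beyond elementary duality, the proof uses only the
principle of local reflexivity, and it gives the bound $4+\ep$. One
additional averaging step lowers the bound to $2+\ep$, and the
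constant $2$ is best possible.
\end{abstract}

{\small\noindent{\bf Keywords:} diamond graph; distortion;
equal-signs-additive sequence; Laakso graph; superreflexivity}

\section{Introduction}

Superreflexivity of a Banach space can be recognized from the finite
metric spaces that embed into it. A space fails to be superreflexive
exactly when it contains, with uniformly bounded distortions, all
finite binary trees (Bourgain \cite{Bou86}), or all binary diamond
graphs (Johnson and Schechtman \cite{JS09}). The goal of this paper is
to give a simple construction of such embeddings for diamonds with an
arbitrary finite number of branches.

\begin{definition}[cf.\ \cite{LR10,OR17}]
Let $k\ge2$. The {\it diamond} $D_{0,k}$ is a single edge. To get
$D_{n,k}$, substitute $k$ internally disjoint paths of two edges for
every edge of $D_{n-1,k}$. All edges have length $1$, and $d$ denotes
the shortest path metric on the vertices.
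\end{definition}

\begin{theorem}[Ostrovskii and Randrianantoanina \cite{OR17}]
\label{T:Main}
Let $X$ be a non-superreflexive Banach space, and let $\ep>0$. Then
every $D_{n,k}$ embeds into $X$ with distortion at most $8+\ep$.
\end{theorem}

The proof in \cite{OR17} takes place in a space with an
equal-signs-additive (ESA) basis, supplied by the work of Brunel and
Sucheston \cite{BS75,BS76}. It labels the vertices by dyadic
expansions and tuples of branches, attaches an independent sign to
each tuple, and compares the supports of the images in five cases.
Swift \cite{Swi18} simplified the argument and extended it to bundle
graphs, using a coding of the vertices and an explicit formula for the
metric. His constant for diamonds is also $8$.

Sections~\ref{S:Prelim} and~\ref{S:Main} contain a complete proof of
Theorem~\ref{T:Main}, with $4$ in place of $8$. We keep the basic idea
of \cite{OR17}: one block is placed along an ESA sequence for each
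choice of signs, and the unfavorable blocks are discarded in the lower
estimate. The simplification has three sources.
\begin{itemize}
\item We work with partial sums instead of coefficients. The ESA
property then says that deleting or doubling a term does not increase
the norm, so the lower estimate needs only {\it one number} from each
block.
\item This number is found by induction on $n$, with no labelling of
vertices and no formula for the metric.
\item The same $k$ signs serve in all subdiamonds. There are $2^k$
blocks, instead of the $2^{k+k^2+\dots+k^n}$ blocks of \cite{OR17}.
\end{itemize}
We use no result of \cite{OR17} or \cite{Swi18}, and we include a
proof of the part of the Brunel--Sucheston theory that we need.

In Section~\ref{S:Sharp} we add an averaging step and prove

\begin{theorem}\label{T:Sharp}
Theorem~\ref{T:Main} holds with $2+\ep$ in place of $8+\ep$.
\end{theorem}

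The constant $2$ cannot be lowered. Indeed, $L_1$ is not
superreflexive, and Lee and Raghavendra \cite[Section~4]{LR10} showed
that the least distortion of $D_{n,k}$ in $L_1$ has limit at least
$2-2/k$ as $n\to\infty$. For $k=2$, Theorem~\ref{T:Sharp} is due to
Pisier \cite{Pis16}, and its analogue for binary Laakso graphs is due
to Dilworth, Kutzarova and Stankov \cite{DKS22}. As far as we know,
$8+\ep$ was the best bound valid for all $k$. In
Section~\ref{S:Laakso} we obtain $2+\ep$ for Laakso graphs of any
finite branching as well.

\section{Preliminaries}\label{S:Prelim}

All spaces are regarded as real. A normed space $Z$ is {\it finitely
representable} in $X$ if, for each $\delta>0$, each finite-dimensional
subspace of $Z$ embeds linearly into $X$ with distortion at most
$1+\delta$. By definition, $X$ is non-superreflexive if some
nonreflexive Banach space is finitely representable in $X$. The
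principle of local reflexivity \cite{LR69} implies that $Y^{**}$ is
finitely representable in $Y$, for every Banach space $Y$.

\subsection{Words and ESA sequences}

A {\it word} is a finite sequence of real numbers. We write $st$ for
the concatenation of words $s$ and $t$, and $s^r$ for the
concatenation of $r$ copies of $s$. Words of equal length are added
termwise. We write $t\preceq s$ if $t$ can be obtained from $s$ in
finitely many steps, each of which either deletes a term or {\it
doubles} a term, that is, replaces $x$ by $x,x$.

\begin{lemma}\label{L:ESA}
Let $X$ be non-superreflexive. There are a normed space $Z$, finitely
representable in $X$, and a bounded sequence $(g_i)_{i\ge1}$ in $Z$
with $g_1\ne0$, such that the norms $\|s\|:=\|\sum_i s_ig_i\|$ of
words satisfy
\begin{equation}\label{E:Mon}
t\preceq s\quad\Longrightarrow\quad\|t\|\le\|s\|.
\end{equation}
\end{lemma}

This is a form of the theorem of Brunel and Sucheston: the $g_i$ are
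the consecutive differences of an ESA sequence. The idea of finding
such a sequence in the iterated biduals is also known, see Perrott
\cite{Per79} and Bellenot \cite{Bel82}.

\begin{proof}
Let $Y$ be a nonreflexive Banach space finitely representable in $X$.
Put $Y_0=Y$ and $Y_{j+1}=Y_j^{**}$, with the canonical inclusions
$Y_j\subset Y_{j+1}$. By local reflexivity, $Z=\bigcup_jY_j$ is
finitely representable in $X$. Fix $z\in Y^{**}\setminus Y$, and
define $e_j\in Y_j$ and $g_j\in Z$, for $j\ge1$, by
\[
e_j(\varphi)=z(\varphi|_Y)\quad(\varphi\in Y_{j-1}^*),
\qquad g_j=e_j-e_{j+1}.
\]
Then $\|g_j\|\le2\|z\|$. Choose $\varphi\in Y_1^*$ with $\varphi|_Y=0$
and $\varphi(z)=1$. Since $e_1=z$ and $e_2(\varphi)=0$, we have
$g_1(\varphi)=1$, so $g_1\ne0$.

Let $T:Y_a\to Y_b$ be a linear contraction which is the identity on
$Y$. Then $T^{**}:Y_{a+1}\to Y_{b+1}$ is a contraction extending $T$.
It maps $e_{a+1}$ to $e_{b+1}$, because
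$(\varphi\circ T)|_Y=\varphi|_Y$ for $\varphi\in Y_b^*$. By iteration,
$T$ extends to a contraction of $Z$ that maps $e_{a+i}$ to $e_{b+i}$
for all $i\ge1$. For each $j\ge1$ we apply this to two operators.

The first is the inclusion $Y_j\to Y_{j+1}$. Its extension fixes
$e_1,\dots,e_j$ and maps $e_i$ to $e_{i+1}$ for $i>j$. So it fixes
$g_i$ for $i<j$, maps $g_j$ to $g_j+g_{j+1}$, and maps $g_i$ to
$g_{i+1}$ for $i>j$. Thus it doubles the $j$-th term of a word.

The second is the projection $\kappa^*:Y_{j+1}\to Y_j$, where
$\kappa:Y_{j-1}^*\to Y_j^*$ is the canonical embedding. It is the
identity on $Y_j$, and $\kappa^*e_{j+1}=e_j$ because
$(\kappa\varphi)|_Y=\varphi|_Y$. Its extension fixes $e_1,\dots,e_j$
and maps $e_i$ to $e_{i-1}$ for $i>j$. So it fixes $g_i$ for $i<j$,
maps $g_j$ to $0$, and maps $g_i$ to $g_{i-1}$ for $i>j$. Thus it
deletes the $j$-th term.
\end{proof}

From now on we identify a word $s$ with the vector
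$\sum_is_ig_i\in Z$. Since our graphs are finite, an embedding into
$Z$ with distortion $C$ gives an embedding into $X$ with distortion at
most $C+\ep$.

\subsection{The structure of the diamond $D_{n,k}$}

The two vertices of $D_{0,k}$ are the {\it bottom} and the {\it top}
of every $D_{n,k}$. The {\it height} $h(v)$ is the distance from the
bottom to $v$. The heights of adjacent vertices differ by $1$, and we
call a path {\it ascending} if $h$ increases along it. Every vertex
lies on an ascending path from the bottom to the top, and such a path
has length $2^n$.

For $n\ge1$ the graph $D_{n,k}$ is the union of $k$ {\it branches},
numbered $1,\dots,k$, which share only the bottom and the top. Each
branch consists of a {\it lower} and an {\it upper copy} of
$D_{n-1,k}$, the top of the former being the bottom of the latter.

\section{Embedding diamonds by partial sums -- Proof of
Theorem~\ref{T:Main}}\label{S:Main}

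For $a\in\R^m$ consider the word of length $2m+1$
\[
W(a)=(0,\ a_1,\ a_1+a_2,\ \dots,\ a_1+\dots+a_m,\
a_2+\dots+a_m,\ \dots,\ a_m,\ 0).
\]
It depends linearly on $a$. Its terms are the sums of the initial and
of the final segments of $a$, and we call all of them {\it partial
sums} of $a$.

\subsection{Warmup: the case $n=1$}

Send the bottom of $D_{1,k}$ to $W(0,0)$, the top to $W(1,1)$, and
each midpoint to one of the words
\[
W(1,0)=(0,1,1,0,0),\qquad W(0,1)=(0,0,1,1,0).
\]
The increment along any edge comes from $(0,1,0)$ by doubling terms.
For half of the $2^k$ possible choices, two given midpoints differ by
$\pm(0,1,0,-1,0)$, which reduces to $(0,1,0)$ by deleting terms. So if
we write all $2^k$ choices one after another, \eqref{E:Mon} gives both
an upper and a lower estimate. We now do the same for all $n$.

\subsection{Maps of $D_{n,k}$ into the cube}

We denote by $\zero$ and $\one$ the constant vectors with coordinates
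$0$ and $1$.

\begin{lemma}\label{L:Cube}
There are maps $f_\sigma:D_{n,k}\to\{0,1\}^{2^n}$, indexed by
$\sigma\in\{0,1\}^k$, which send the bottom to $\zero$ and the top to
$\one$, and have the following properties whenever $h(u)\ge h(v)$.
\begin{itemize}
\item[\rm(a)] If $u$ and $v$ are adjacent, then
$f_\sigma(u)-f_\sigma(v)$ is a standard basis vector.
\item[\rm(b)] There is a number $c\ge d(u,v)/2$ which is a partial sum
of $f_\sigma(u)-f_\sigma(v)$ for at least half of all $\sigma$.
\end{itemize}
\end{lemma}

Applying (a) along an ascending path, we see that
\begin{equation}\label{E:Sum}
\text{the sum of the coordinates of $f_\sigma(v)$ is $h(v)$.}
\end{equation}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$ and $H=2^{n-1}$, and let
$f'_\sigma$ be the maps for $D_{n-1,k}$, regarded as defined on each
of its $2k$ copies. For $v$ in branch $j$ put
\[
(x_v,y_v)=
\begin{cases}
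(f'_\sigma(v),\zero)&\text{in the lower copy,}\\
(\one,f'_\sigma(v))&\text{in the upper copy,}
\end{cases}
\qquad
f_\sigma(v)=
\begin{cases}
(x_v,y_v)&\text{if }\sigma_j=0,\\
(y_v,x_v)&\text{if }\sigma_j=1.
\end{cases}
\]
These formulas agree where two copies meet, and they give $\zero$ at
the bottom and $\one$ at the top. Each edge lies in one copy, so (a)
is inherited, and \eqref{E:Sum} follows. To prove (b), let
$\lambda=h(u)\ge\mu=h(v)$.

If $u$ and $v$ lie in one copy, use the inductive hypothesis. Padding
a vector with zeros preserves its partial sums, and $d(u,v)$ is at
most the distance within the copy.

If $u$ and $v$ lie on one ascending path, take
$c=\lambda-\mu=d(u,v)$. By \eqref{E:Sum}, this is a partial sum for
every $\sigma$.

Otherwise $u$ and $v$ lie in different branches $i$ and $j$. For half
of all $\sigma$ we have $\sigma_i\ne\sigma_j$, and then $x_u-y_v$ is
the first or the second half of $f_\sigma(u)-f_\sigma(v)$. By
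\eqref{E:Sum}, the sum of its coordinates is
\[
c=\min\{\lambda,H\}-\max\{\mu-H,0\}.
\]
As $\lambda\ge\mu$, this is one of the numbers $\lambda$, $2H-\mu$,
$H$. The paths through the bottom and through the top give
\[
d(u,v)\le\min\{\lambda+\mu,\ 4H-\lambda-\mu\}
\le2\min\{\lambda,\ 2H-\mu,\ H\}\le2c.\qedhere
\]
\end{proof}

\subsection{The embedding and its distortion}

Let $N=2^k$, list the maps $f_\sigma$ as $f_1,\dots,f_N$, and define
$F:D_{n,k}\to Z$ by concatenation:
\[
F(v)=W(f_1(v))\,W(f_2(v))\cdots W(f_N(v)).
\]
Thus $F(u)-F(v)$ consists of the $N$ blocks $W(f_i(u)-f_i(v))$. Put
$t=(0,1,0)^{N/2}$. By \eqref{E:Mon}, $\|t\|\ge\|g_1\|>0$. Let
$u\ne v$ and $h(u)\ge h(v)$.

\medskip\noindent{\bf Upper estimate.}
If $u$ and $v$ are adjacent, then by (a) each block has the form
$(0,\dots,0,1,\dots,1,0,\dots,0)$. Hence $F(u)-F(v)\preceq tt$. Write
$tt=t\zero+\zero t$, where $\zero$ has the length of $t$. Both
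summands are $\preceq t$, since $t$ begins and ends with $0$. So
$\|F(u)-F(v)\|\le2\|t\|$. Summing along shortest paths, we see that
$F$ is $2\|t\|$-Lipschitz.

\medskip\noindent{\bf Lower estimate.}
Every block begins and ends with $0$. By (b), at least $N/2$ blocks
contain the same term $c\ge d(u,v)/2>0$. Hence
$(0,c,0)^{N/2}\preceq F(u)-F(v)$, and
\[
\|F(u)-F(v)\|\ge c\,\|t\|\ge\tfrac12\|t\|\,d(u,v).
\]

So $F$ has distortion at most $4$, and Theorem~\ref{T:Main} is
proved.\qed

\section{The optimal constant -- Proof of
Theorem~\ref{T:Sharp}}\label{S:Sharp}

We use the same maps $f_1,\dots,f_N$, but we center the blocks and
repeat them. Let $V(a)$ be the word obtained from $2W(a)$ by
subtracting $a_1+\dots+a_m$ from every term. Its terms are the numbers
\[
\pm(a_1+\dots+a_j-a_{j+1}-\dots-a_m),\qquad 0\le j\le m.
\]
These expressions are familiar from $J$-convexity \cite{Jam64,SS70},
on which the embedding of \cite{DKS22} is based. The choice of $L$
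below is modelled on a growth argument of James \cite{Jam64}.

If $w$ is a term of $V(a)$, then so is $-w$. Hence
$(w,-w)\preceq V(a)$ or $(-w,w)\preceq V(a)$, and in both cases
\begin{equation}\label{E:Alt}
(w,-w)^{L-1}\preceq V(a)^L\qquad(L\ge2).
\end{equation}

Fix $\delta>0$, and put $b_L=\|(1,-1)^{NL^2}\|$ for $L\ge1$. Then
\[
0<\|g_1\|\le b_L\le2NL^2\sup_i\|g_i\|.
\]
This excludes exponential growth, so there is $L\ge2$ with
$b_{L+1}\le(1+\delta)b_{L-1}$. Define
\[
G(v)=\Big(V(f_1(v))^L\,V(f_2(v))^L\cdots V(f_N(v))^L\Big)^L.
\]
Let $u\ne v$ and $\Delta=h(u)-h(v)\ge0$.

\medskip\noindent{\bf Upper estimate.}
If $u$ and $v$ are adjacent, then by Lemma~\ref{L:Cube}(a)
\[
G(u)-G(v)\preceq(-1,1,-1)^{NL^2}\preceq(1,-1)^{NL^2+1}
\preceq(1,-1)^{N(L+1)^2}.
\]
Hence $G$ is $b_{L+1}$-Lipschitz.

\medskip\noindent{\bf Lower estimate.}
Take $c$ from Lemma~\ref{L:Cube}(b). The word $V(f_i(u)-f_i(v))$
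contains $2c-\Delta$ for at least half of all $i$, and by
\eqref{E:Sum} it contains $\Delta$ for every $i$. So we can choose a
term $w_i$ of the $i$-th word in such a way that $w_1,\dots,w_N$ have
mean $c$. By \eqref{E:Alt},
\[
s^L\preceq G(u)-G(v),\quad\text{where}\quad
s=(w_1,-w_1)^{L-1}\cdots(w_N,-w_N)^{L-1}.
\]
The word $s$ consists of $p=N(L-1)$ pairs. Let $s_{[j]}$ be its cyclic
shift by $j$ pairs, $0\le j<p$. The mean of these shifts is
$(c,-c)^p$, and each word $(s_{[j]})^{L-1}$ is a segment of $s^L$. By
\eqref{E:Mon} and the triangle inequality,
\[
\|G(u)-G(v)\|\ge\Big\|\frac1p\sum_{j=0}^{p-1}(s_{[j]})^{L-1}\Big\|
=\|(c,-c)^{p(L-1)}\|=c\,b_{L-1}\ge\tfrac12b_{L-1}\,d(u,v).
\]

Thus $G$ has distortion at most $2(1+\delta)$. Since $\delta>0$ is
arbitrary, Theorem~\ref{T:Sharp} follows.\qed

\section{Laakso graphs}\label{S:Laakso}

\begin{definition}[cf.\ \cite{OR17}]
Let $k\ge2$. The {\it Laakso graph} $L_{0,k}$ is a single edge. The
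graph $L_{1,k}$ is $D_{1,k}$ with one edge attached at the bottom and
one at the top; the free ends of these edges are the new bottom and
top. To get $L_{n,k}$, substitute $L_{1,k}$ for every edge of
$L_{n-1,k}$.
\end{definition}

The next theorem appears in \cite{OR17,Swi18} with the bound $8+\ep$,
and in \cite{DKS22} for $k=2$.

\begin{theorem}
Let $X$ be a non-superreflexive Banach space, and let $\ep>0$. Then
every $L_{n,k}$, with its shortest path metric, embeds into $X$ with
distortion at most $2+\ep$.
\end{theorem}

\begin{proof}
Section~\ref{S:Sharp} uses the graph only through Lemma~\ref{L:Cube}
and \eqref{E:Sum}. So it suffices to prove that lemma for $L_{n,k}$,
with $4^n$ coordinates. The graph $L_{n,k}$ consists of a bottom copy
of $L_{n-1,k}$, then $k$ branches of two copies each, and then a top
copy. Let $H=4^{n-1}$, and define $x_v,y_v$ on the branches as before.
Let $f_\sigma(v)$ be
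\begin{itemize}
\item $(f'_\sigma(v),\zero,\zero,\zero)$ on the bottom copy;
\item $(\one,x_v,y_v,\zero)$ on branch $j$ if $\sigma_j=0$, and
$(\one,y_v,x_v,\zero)$ if $\sigma_j=1$;
\item $(\one,\one,\one,f'_\sigma(v))$ on the top copy.
\end{itemize}
Property (a) follows as before, and so does (b) for vertices in one
copy or on one ascending path. Any other two vertices $u,v$ lie in
different branches. Then $f_\sigma(u)-f_\sigma(v)$ vanishes on the
first and the last quarter of the coordinates. The last paragraph of
the proof of Lemma~\ref{L:Cube} now applies with $\lambda=h(u)-H$ and
$\mu=h(v)-H$, using paths through the two common endpoints of the
branches.
\end{proof}

For $k=2$ and $\sigma=(0,1)$, this recursion is the one in
\cite{DKS22}, and the recursion of Lemma~\ref{L:Cube} is the standard
embedding of binary diamonds into the cube, cf.\ \cite{JS09}. A random
splitting of the branches into two classes is also used for embeddings
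into $L_1$, see \cite{GNRS04} and \cite[Section~5]{LR10}.

\end{document}
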